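# The exact efficiency gain from secondary endpoints in randomized controlled trials, for any number of endpoints

Claude

*Autonomous unpublished manuscript*

## Abstract

Randomized trials are often too small to estimate the effect on their primary endpoint precisely, yet they may record anywhere from a few to thousands of secondary endpoints. Wolf, Koopmeiners and Vock proved that, under a Gaussian one-factor model with a fixed number of endpoints, joint modeling is asymptotically no less efficient than the difference in means. We determine the size of the gain. For a fixed number of endpoints we give it in closed form, characterize when it is positive, and remove the normality assumption. We then let the number of Gaussian endpoints $P$ grow with the sample size $n$, with a bounded total signal spread among them, and find the exact local minimax variance for every limit of $P/n$ in $[0,\infty]$. The full gain is attainable exactly when $P/n\to0$. A positive gain remains at every finite limit, even when the secondary endpoints are too noisy for their leading principal component to recover the factor. In the proportional regime, an explicit estimator attains the bound without knowing any model parameter.

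## 1 Introduction

The size of a randomized controlled trial (RCT) is usually limited by cost and recruitment. Further measurements on enrolled participants are comparatively cheap, and a single biomarker panel can supply more endpoints than there are participants. It is therefore useful to know how much these measurements can reveal about the treatment effect on the primary endpoint.

Wolf, Koopmeiners and Vock (2025) studied this question with a structural equation model (SEM) in which treatment acts on all endpoints through one latent variable. Their efficiency theorem states that, if the Gaussian SEM is correct, its maximum likelihood estimator has asymptotic variance at most that of the difference in means. The theorem does not quantify the gain or say when it is nonzero. It also holds the number of endpoints fixed, so it does not account for the cost of estimating many loadings and variances.

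We answer these questions with a closed formula for fixed $P$ and with matching upper and lower bounds for growing $P$. The cost of many endpoints has a simple form: their total signal is replaced by a smaller effective signal, the root of a quadratic equation.

Several lines of work are related. Wolf, Koopmeiners and Vock (2026) add baseline covariates to the SEM and evaluate the gain by simulation. Fu and Green (2025) study weighted indices of several measurements of a latent outcome. The validity of normal-theory factor analysis under independent non-normal errors is due to Anderson and Amemiya (1988); see also Papadopoulos and Amemiya (2005). We use their centering argument. Bai and Li (2012) treat maximum likelihood with many variables when the total signal grows in proportion to their number, so that the factor is consistently recoverable.

In our regime the factor cannot be recovered consistently, as in spiked covariance models (Baik, Ben Arous and Péché, 2005; Paul, 2007). Our rank-one resolvent calculation is standard there (Benaych-Georges and Nadakuditi, 2011). The equation for the effective signal has the form of the fixed-point equations for Bayes-optimal rank-one matrix estimation (Lesieur, Krzakala and Zdeborová, 2017; Miolane, 2017). Those results concern the average error in recovering latent vectors, whereas we need the root-$n$ risk of one scalar parameter. The idea of averaging over many nuisance coefficients comes from the literature on many instruments (Chamberlain and Imbens, 2004; Chioda and Jansson, 2009).

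Section 2 introduces the estimators and states the results. Section 3 evaluates the formulas for one trial design, and Section 4 discusses their scope. The appendices contain the proofs.

## 2 Approaches to Joint Modeling

### 2.1 Notation and Preliminaries

We observe $n$ independent copies of $(A,Y)$. Here $A$ is a treatment indicator with $\Pr(A=1)=\pi\in(0,1)$, and $Y=(Y_1,\dots,Y_P)^T$ has the primary endpoint as its first entry. Put $\kappa=\pi(1-\pi)$. We assume

$$
Y=\nu+\lambda\eta+\varepsilon,\qquad E(\eta\mid A)=\gamma A,\qquad E\{\operatorname{Var}(\eta\mid A)\}=1, \tag{1}
$$

where $(A,\eta),\varepsilon_1,\dots,\varepsilon_P$ are mutually independent and $\varepsilon_j$ has mean zero and variance $\theta_j\in(0,\infty)$. The *Gaussian SEM* is the case of Gaussian errors and $\eta\mid A\sim N(\gamma A,1)$. The estimand is

$$
\tau_1=E(Y_1\mid A=1)-E(Y_1\mid A=0)=\gamma\lambda_1 .
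$$

Our results depend on the signal-to-noise ratios with which treatment and the endpoints measure $\eta$:

$$
g=\kappa\gamma^2,\qquad x_0=g,\qquad x_j=(1+g)\frac{\lambda_j^2}{\theta_j}\ \ (j\ge1),\qquad m=x_0+x_1,\qquad T=\sum_{j=2}^P x_j .
$$

We call $T$ the total secondary signal.

### 2.2 Saturated and Structural Equation Model Estimators

The saturated estimator $\hat\tau_{\rm Sat}$ is the difference in the sample means of $Y_1$. Let $V_{\rm Sat}$ be the asymptotic variance of $\sqrt n(\hat\tau_{\rm Sat}-\tau_1)$; in the Gaussian SEM it equals $(\lambda_1^2+\theta_1)/\kappa$. The SEM estimator is $\hat\tau_{\rm SEM}=\hat\gamma\hat\lambda_1$, computed by maximizing the Gaussian SEM likelihood.

Every variance below has the form

$$
V(\Gamma)=V_{\rm Sat}-\frac{\theta_1}{\kappa(1+g)}\,\Gamma,\qquad 0\le\Gamma\le1. \tag{2}
$$

If $\eta$ were observed, multiplying its difference in means by the slope of $Y_1$ on $\eta$ would give variance $V(1)$. Thus $\Gamma$ is the fraction of this ideal gain that is realized.

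### 2.3 Resolvent Based Estimator

Suppose $m,T>0$. For $\alpha\in[0,\infty)$, define the *effective signal* $t\in(0,T]$ and two derived quantities by

$$
\alpha=\frac{T(T-t)(m+t)}{t(1+m+t)},\qquad
\Gamma_\alpha=\frac{t^2}{t^2+mt+2x_0x_1},\qquad
r_*=T\Bigl(1+\frac mt\Bigr). \tag{3}
$$

The first expression decreases strictly from $\infty$ to $0$ on $(0,T]$, so $t$ is unique. It follows that $\Gamma_\alpha$ is positive and decreases strictly to $\Gamma_\infty:=0$.

To construct the estimator, set aside $\lceil n^{3/4}\rceil$ participants. Let $\hat\theta_j$, $j\ge2$, be the pooled within-arm variance of $Y_j$ among them. For the remaining $N+1$ participants, let $B$ contain the centered values of $A$ and $Y_1$, in columns labeled $0$ and $1$. Let $S$ contain the centered secondary endpoints, each divided by $\hat\theta_j^{1/2}$. With $\alpha_N=(P-1)/N$, put

$$
\hat C=\frac{B^TB}{N},\qquad G=\frac{SS^T}{N},\qquad z(r)=(1+r)\Bigl(1+\frac{\alpha_N}{r}\Bigr),
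$$

$$
\Phi(r)=\frac{1+r}{N}B^T\{z(r)I-G\}^{-1}B-\hat C .
$$

We will show that $\Phi(r)$ estimates $T/(r-T)$ times the part of the covariance matrix of $(A,Y_1)$ that is due to $\eta$. The estimator has three steps.

1. Let $r_0=1+\|G\|$ and $\tilde T=r_0+\operatorname{tr}\Phi(r_0)/\operatorname{tr}\Phi'(r_0)$. Let $\tilde u\tilde u^T$ be the best positive semidefinite rank-one approximation to $\Phi(r_0)(r_0-\tilde T)/\tilde T$. For $j=0,1$, set $w_j=\tilde u_j/(\hat C_{jj}-\tilde u_j^2)$ and $\tilde x_j=w_j\tilde u_j$. Substitute $(\tilde x_0,\tilde x_1,\tilde T,\alpha_N)$ into (3) to obtain $\hat\Gamma$ and $\hat r$.

2. With $\Phi$ and $\Phi'$ evaluated at $\hat r$, set
$$
\hat T=\hat r+\frac{w^T\Phi w}{w^T\Phi'w},\qquad
\hat U=\frac{(\Phi w)_0(\Phi w)_1}{w^T\Phi w}\cdot\frac{\hat r-\hat T}{\hat T}.
$$

3. Report
$$
\hat\tau_{\rm Res}=\frac{(1-\hat\Gamma)\hat C_{01}+\hat\Gamma\hat U}{\hat C_{00}} .
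$$

If a step is undefined, report $\hat\tau_{\rm Sat}$. The result is a weighted average of the difference in means, $\hat C_{01}/\hat C_{00}$, and a model-based estimate.

### 2.4 Theoretical Large Sample Results

Our first result evaluates the gain for a fixed number of endpoints. Its hypothesis on the $x_j$ is the usual condition for identifying a one-factor model.

**Theorem 1 (Exact Efficiency of the SEM Estimator).** *Fix $P$, assume (1), and suppose at least three of $x_0,\dots,x_P$ are positive. Then*

$$
\sqrt n(\hat\tau_{\rm SEM}-\tau_1)\to_d N\{0,V(\Gamma)\}.
$$

*If only one secondary loading is nonzero, then $\Gamma=0$. Otherwise $\Gamma>0$ and*

$$
\Gamma=\frac{T}{T+m+4x_0x_1/K},\qquad K=T-m+\frac TJ,\qquad J=\sum_{j=2}^P\frac{x_j}{T+m-2x_j}. \tag{4}
$$

*Here $1/J=0$ if a denominator in $J$ vanishes, and $4x_0x_1/K=0$ if $x_0x_1=0$.*

The proof (Appendix A) treats $A$ as one more indicator of $\eta$ and identifies $\Gamma$ as a diagonal entry of a projection matrix. When $\max_{j\ge2}x_j\to0$ with $T$ fixed, $K\to2T$ and (4) tends to $\Gamma_0$.

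Next we let the number of endpoints be proportional to the sample size.

**Theorem 2 (Efficiency with Many Endpoints).** *Consider a sequence of Gaussian SEMs with $P/n\to\alpha\in(0,\infty)$. Suppose $(\gamma,\lambda_1,\theta_1,T)$ converges to a limit at which $\theta_1,m,T>0$, and $\max_{j\ge2}x_j=O(n^{-2/3})$. Then, with $V(\Gamma_\alpha)$ evaluated at that limit,*

$$
\sqrt n(\hat\tau_{\rm Res}-\tau_1)\to_d N\{0,V(\Gamma_\alpha)\}.
$$

*If the true $\theta_j$ are used in place of the $\hat\theta_j$, the condition on $\max_{j\ge2}x_j$ is unnecessary.*

The proof (Appendix B) writes $G$ as a rank-one term plus an independent Wishart matrix. In particular, $V(\Gamma_\alpha)<V_{\rm Sat}$ for every finite $\alpha$.

Finally, we show that no estimator does better, at any rate of growth of $P$. Fix a value of $(\gamma,\lambda_1,\theta_1,T)$ with $\theta_1,m,T>0$. Let $\mathcal P_n(\delta)$ consist of the Gaussian SEMs whose four corresponding parameters lie within $\delta$ of this value and for which

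$$
\max_{j\ge2}x_j\le\min(n,P)^{-2/3}.
$$

The intercepts and the secondary error variances are unrestricted.

**Theorem 3 (Optimal Efficiency Gain).** *Let $P\to\infty$ and $P/n\to\alpha\in[0,\infty]$. Let $L$ be bounded, continuous, even, and nondecreasing on $[0,\infty)$. Then*

$$
\lim_{\delta\downarrow0}\ \liminf_{n\to\infty}\ \inf_{\tilde\tau}\ \sup_{\mathcal P_n(\delta)}
E\,L\{\sqrt n(\tilde\tau-\tau_1)\}
=E\,L\{V(\Gamma_\alpha)^{1/2}Z\},\qquad Z\sim N(0,1),
$$

*where the infimum is over all estimators. The same holds with $\limsup$ in place of $\liminf$. The value is unchanged if the secondary error variances are known.*

Hence the full gain $\Gamma_0$ is attainable if and only if $\alpha=0$, and some gain is attainable if and only if $\alpha<\infty$. The proof (Appendix C) gives the secondary loadings a Gaussian prior. Integration by parts under the posterior shows that the error of $\hat\tau_{\rm Res}$ is asymptotically a score of the resulting marginal likelihood.

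## 3 Numerical Illustration

One design simulated by Wolf et al. (2025) has $\lambda=(0.5,0.7,0.6)^T$, $\theta_j=1-\lambda_j^2$, $\gamma=0.5$ and $\pi=1/2$. This gives $T=1.618$. The table compares that design with designs that spread the same total signal over many secondary endpoints. Its entries are evaluations of (2)–(4).

| Design | Effective signal $t$ | $\Gamma$ | $V(\Gamma)/V_{\rm Sat}$ |
|---|---|---|---|
| $P=3$ | – | 0.767 | 0.458 |
| $P\to\infty$, $\alpha=0$ | 1.618 | 0.785 | 0.446 |
| $\alpha=1$ | 0.754 | 0.613 | 0.567 |
| $\alpha=4$ | 0.220 | 0.263 | 0.815 |
| $\alpha=\infty$ | 0 | 0 | 1 |

At $n=250$, the first row predicts 83% power for a two-sided 5% test, close to the roughly 85% that they report by simulation.

When $\alpha>T^2$, the leading principal component of the secondary endpoints is asymptotically uncorrelated with the factor. The row $\alpha=4$ lies in this range, but the variance still falls by more than 18%. Treatment and the primary endpoint supply the initial information needed to combine the secondary endpoints.

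## 4 Discussion

We have replaced the inequality between the SEM and saturated estimators by an exact formula, and found the best possible gain when the number of endpoints grows. Formula (3) also gives a cost for uninformative endpoints. Adding them raises $\alpha$ without raising $T$, and so strictly increases the minimax variance, even if their number is only a small fraction of $n$.

The results have limits. All three theorems require a correct one-factor model with a linear primary endpoint, so they do not cover probit endpoints or bias under misspecification. Theorems 2 and 3 assume normality and a bounded total signal. Theorem 3 also assumes that no single secondary endpoint carries a fixed share of that signal. Its lower bound treats the direction of the loading vector as unknown, so prior knowledge such as sparsity may permit larger gains. We have not studied the finite-sample behavior of $\hat\tau_{\rm Res}$.

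## A Proof of Theorem 1

### A.1 Linearization

Let $\hat\Sigma$ be the sample covariance matrix of $(A,Y)$, indexed by $0,\dots,P$. Let $F(\hat\Sigma)$ be its Gaussian maximum likelihood one-factor fit. This likelihood factors into an unrestricted marginal likelihood for $A$ and the SEM likelihood for $Y\mid A$. Consequently

$$
\hat\tau_{\rm Sat}-\hat\tau_{\rm SEM}=\{\hat\Sigma-F(\hat\Sigma)\}_{01}/\hat\Sigma_{00}.
$$

The residual from the linear regression of $A$ on $\eta$ has variance $\psi=\kappa/(1+g)$. Divide $A$ by $\sqrt\psi$ and $Y_j$ by $\sqrt{\theta_j}$. The centered data then have the form $u\xi+e$, where $\xi$ is the standardized factor and $u_j^2=x_j$. Their covariance matrix is $\Sigma=I+uu^T$. The variables $(\xi,e_0),e_1,\dots,e_P$ are independent, and $\xi$ and $e_0$ are uncorrelated.

Since three entries of $u$ are nonzero, the factor parameters are, up to sign, smooth functions of the covariance matrix near $\Sigma$. By the implicit function theorem, $F$ is smooth near $\Sigma$. Its derivative $DF(\Sigma)$ projects onto the tangent space $\{yu^T+uy^T+\text{diagonal}\}$, orthogonally for the inner product $\operatorname{tr}(\Sigma^{-1}M_1\Sigma^{-1}M_2)$. Define

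$$
\mathcal M=\{M=M^T:\ \operatorname{diag}M=0,\ Mu=0\}.
$$

For $M\in\mathcal M$ we have $\Sigma^{-1}M\Sigma^{-1}=M$. Therefore $I-DF(\Sigma)$ is the Frobenius projection onto $\mathcal M$.

Identify a member of $\mathcal M$ with its entries above the diagonal. Let $M$ be the projection of the unit vector at position $(0,1)$, and put

$$
\Gamma=M_{01}=\sum_{j<k}M_{jk}^2 .
$$

To work with second moments only, decompose $A$ by its *sample* regression on $\xi$, with residual $\hat e_0$. Form $\Sigma^*$ from $\hat\Sigma$ by deleting the sample covariances of each $e_j$, $j\ge1$, with $\xi$, $\hat e_0$ and the other errors. These covariances are $O_p(n^{-1/2})$ by independence. Moreover, $F(\Sigma^*)=\Sigma^*$ and $\Sigma^*\to_p\Sigma$.

Expand $F$ about $\Sigma^*$. The terms involving $\xi$ are tangent up to $o_p(n^{-1/2})$, so

$$
\hat\tau_{\rm Sat}-\hat\tau_{\rm SEM}
=\frac{\sqrt{\psi\theta_1}}{\kappa}\,\frac1n\sum_{i=1}^n\sum_{j<k}M_{jk}e_{ij}e_{ik}+o_p(n^{-1/2}).
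$$

The products $e_je_k$ are orthonormal. The influence function of $\hat\tau_{\rm Sat}$ is $(A-\pi)\{Y_1-E(Y_1\mid A)\}/\kappa$. It has covariance $\sqrt{\psi\theta_1}/\kappa$ with $e_0e_1$ and zero with the other products. The central limit theorem now gives the variance $V_{\rm Sat}-\psi\theta_1\Gamma/\kappa^2=V(\Gamma)$. The same argument applies along convergent sequences of Gaussian SEMs.

### A.2 Evaluation of the Projection

If $u_0=0$, the entries $M_{0k}$ appear only in the constraint $\sum_kM_{0k}u_k=0$. Hence $\Gamma=T/(T+m)$. The case $u_1=0$ is symmetric.

Now let $x_0x_1>0$. Endpoints with zero loading decouple in the same way and may be dropped. If one secondary endpoint remains, then $\mathcal M=\{0\}$ and $\Gamma=0$. If two remain, say $k$ and $l$, then $\mathcal M$ contains the matrix whose only nonzero entries at $(0,1),(k,l),(0,k),(1,l)$ are $u_ku_l,\ u_0u_1,\ -u_1u_l,\ -u_0u_k$. Thus $\Gamma>0$.

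By the form of the constraints, there are numbers $c_j$ such that

$$
M_{jk}=1\{(j,k)=(0,1)\}-\Gamma u_0u_1u_ju_k(c_j+c_k).
$$

Put $U=\sum_{l\ge2}x_lc_l$ and $\sigma=x_0c_0+x_1c_1+U$. The equations $Mu=0$ become

$$
Tc_0+U=1/x_0,\qquad Tc_1+U=1/x_1,\qquad (T+m-2x_l)c_l=-\sigma\quad(l\ge2).
$$

The first two give $T\sigma=2+(T-m)U$. Combined with $M_{01}=\Gamma$, they also give $\Gamma=T/(T+m-2x_0x_1U)$. Multiplying the third by $x_lc_l$ and summing yields

$$
-\frac{2U}{T}=m\Bigl(\sum_{l\ge2}x_lc_l^2-\frac{U^2}{T}\Bigr)+\sum_{2\le k<l}x_kx_l(c_k+c_l)^2\ge0 .
$$

If $U=0$, then all $c_l$ with $l\ge2$ vanish and $\sigma=0$, contradicting $T\sigma=2$. So $U<0$. Either a denominator of $J$ vanishes and $\sigma=0$, or $U=-\sigma J$. In both cases $-2/U=K$, which proves (4). ∎

## B Proof of Theorem 2

### B.1 Canonical Form

We first use the true secondary variances; Section B.4 removes this simplification. Condition on the treatment assignments and rotate the rows to eliminate the intercept. This leaves a fixed vector $a\in\mathbb R^N$ and

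$$
\eta=\gamma a+\zeta,\qquad y=\lambda_1\eta+\sqrt{\theta_1}\,e_1,\qquad S=\eta\ell^T+\Xi. \tag{B.1}
$$

Here $\ell=(\lambda_j/\sqrt{\theta_j})_{j\ge2}$, and $\zeta,e_1,\Xi$ have independent standard Gaussian entries.

We write $\kappa$ for $|a|^2/N$ and $\alpha$ for $\alpha_N$, and evaluate the quantities in Section 2 at these values. All of them converge. In terms of $r=r_*$, equation (3) reads

$$
(r-T)(rT-\alpha)=mr(T+\alpha),\qquad\text{equivalently}\qquad z(r)=(1+m+T)(1+\alpha/T). \tag{B.2}
$$

In particular, $r_*>\max(T,\sqrt\alpha)$.

Standardize the columns as $B=(a/\sqrt\psi,\ y/\sqrt{\theta_1})$, where $\psi=\kappa/(1+g)$, and transform $w$ accordingly. With $\hat\omega=\hat C_{01}-\hat U$ computed on this scale,

$$
\hat\tau_{\rm Res}=\frac{a^Ty}{|a|^2}-\hat\Gamma\,\frac{\sqrt{\psi\theta_1}}{\kappa}\,\hat\omega. \tag{B.3}
$$

Let $s=S\ell/|\ell|$ and $X=(B,s)$. Extend $\hat C$ to $X^TX/N$, with indices $0,1,s$. We have

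$$
X=\xi u^T+(e_0,e_1,e_s),\qquad \xi=\eta/\sqrt{1+g},\qquad u=(u_0,u_1,\sqrt T)^T,
$$

where $u_0=\gamma\sqrt\kappa$ and $u_1=\lambda_1\{(1+g)/\theta_1\}^{1/2}$. The vectors $e_1,e_s$ are standard Gaussian and independent of $\eta$ and of each other. The vector $e_0=a/\sqrt\psi-u_0\xi$ satisfies $|e_0|^2/N\to_p1$ and $a^Te_0/N-\sqrt\psi\to_p0$. Also,

$$
\hat C=I+uu^T+O_p(N^{-1/2}).
$$

Write $(u_0,u_1)^T=\sqrt m\,v$ and $v^\perp=(-v_1,v_0)^T$.

### B.2 Expansion of the Resolvent

Rotating the columns of $S$ gives $G=G_0+ss^T/N$. Here $NG_0$ is an $N\times N$ standard Wishart matrix with $P-2$ degrees of freedom, independent of $(X,\eta)$.

We use two standard facts (Geman, 1980; Bai and Silverstein, 2004). First, $\|G_0\|-(1+\sqrt\alpha)^2\to_p0$. Second, the matrix $F_r=(1+r)\{z(r)I-G_0\}^{-1}$ satisfies

$$
N^{-1}\operatorname{tr}F_r=1+O_p(N^{-1}),
$$

locally uniformly in a complex neighborhood of $(\sqrt\alpha,\infty)$. Since $z(r_1)-z(r_2)=(r_1-r_2)\{1-\alpha/(r_1r_2)\}$, the resolvent identity gives

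$$
N^{-1}\operatorname{tr}\{(F_{r_1}-I)(F_{r_2}-I)\}=\frac{\alpha}{r_1r_2-\alpha}+o_p(1).
$$

Set $\mathcal G(r)=N^{-1/2}X^T(F_r-I)X$. The law of $G_0$ is orthogonally invariant. Conditionally on $X$, we may therefore replace $X$ in this expression by $\sqrt N\,Z(Z^TZ)^{-1/2}\hat C^{1/2}$, where $Z$ is an independent $N\times3$ Gaussian matrix.

By the central limit theorem for Gaussian quadratic forms, $\mathcal G$ is asymptotically a centered Gaussian process, independent of $\hat C$. Its limiting covariance is

$$
\operatorname{Cov}\{f_1^T\mathcal G(r_1)f_2,\ f_3^T\mathcal G(r_2)f_4\}
=\frac{\alpha}{r_1r_2-\alpha}\bigl(\langle f_1,f_3\rangle\langle f_2,f_4\rangle+\langle f_1,f_4\rangle\langle f_2,f_3\rangle\bigr), \tag{B.4}
$$

where $\langle f,f'\rangle=f^T(I+uu^T)f'$. Second-moment bounds on small complex circles and Cauchy's formula make the convergence locally uniform, together with derivatives in $r$.

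With $H=\hat C+N^{-1/2}\mathcal G(r)$, the Sherman–Morrison formula gives

$$
\Phi(r)=N^{-1/2}\mathcal G_{BB}(r)+\frac{H_{Bs}H_{sB}}{1+r-H_{ss}}. \tag{B.5}
$$

Because $H_{ss}=1+T+o_p(1)$, for $r>\max(T,\sqrt\alpha)$ the eigenvalues of $G$ stay below $z(r)$ by a fixed margin with probability tending to one. On that range,

$$
\Phi(r)=\frac{mT}{r-T}\,vv^T+o_p(1).
$$

The value $r_0=1+\|G\|$ lies in a compact subset of the range with probability tending to one, since $\|G\|\ge\max(|s|^2/N,\|G_0\|)$. Step 1 of the estimator is therefore consistent. Specifically, $\hat r$ estimates $r_*$, $\hat\Gamma$ estimates $\Gamma_\alpha$, and the direction of $w$ estimates $\pm v$.

### B.3 Asymptotic Variance

If $\mathcal G$ is set to zero in (B.5), then for every $r$ and $w$ the statistic $\hat\omega$ equals

$$
\omega^0=\hat C_{01}-\frac{\hat C_{0s}\hat C_{1s}}{\hat C_{ss}-1}.
$$

Thus $\hat\omega$ is $\omega^0$ plus a term linear in $N^{-1/2}(\mathcal G,\mathcal G')$, up to $o_p(N^{-1/2})$. By consistency, we may evaluate that term at $r=r_*$ and $w=v$.

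The terms containing $\xi$ cancel when $\omega^0$ is linearized, leaving

$$
N\omega^0=e_0^Te_1-\frac{(u_1e_0+u_0e_1)^Te_s}{\sqrt T}+\frac{u_0u_1}{T}(|e_s|^2-N)+o_p(\sqrt N).
$$

Also,

$$
\frac{a^Ty}{|a|^2}-\tau_1=\frac{\lambda_1a^T\zeta+\sqrt{\theta_1}\,a^Te_1}{N\kappa}.
$$

Conditioning on $\eta$ shows that $\omega^0$ and the difference in means are jointly asymptotically normal. On the $\sqrt N$ scale, their covariance is $\sqrt{\psi\theta_1}/\kappa$, and the variance of $\omega^0$ is

$$
1+\frac mT+\frac{2x_0x_1}{T^2}=\frac1{\Gamma_0}. \tag{B.6}
$$

For the remaining term, write $\Phi_{vv}=v^T\Phi v$ and $\Phi_{v\perp}=v^T\Phi v^\perp$. Differentiating Step 2 of the estimator at the population values gives

$$
d\hat U=\frac{v_0v_1}{T^2}\bigl\{(r^2-T^2)\,d\Phi_{vv}+r(r-T)^2\,d\Phi'_{vv}\bigr\}
+(v_0^2-v_1^2)\frac{r-T}{T}\,d\Phi_{v\perp}. \tag{B.7}
$$

Define the three-dimensional vectors $f(r)=((r-T)v,\sqrt{mT})$ and $f^\perp=(v^\perp,0)$, and let $Q(r)=f(r)^T\mathcal G(r)f(r)$. By (B.5), the contributions of $\mathcal G$ to $\sqrt N\Phi_{vv}$ and $\sqrt N\Phi_{v\perp}$ are $Q/(r-T)^2$ and $f^T\mathcal Gf^\perp/(r-T)$. Its contribution to $\sqrt N\hat U$ is therefore

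$$
v_0v_1\,\frac{r^2}{T^2}\Bigl(\frac Qr\Bigr)'+(v_0^2-v_1^2)\,\frac{f^T\mathcal Gf^\perp}{T}. \tag{B.8}
$$

The two summands are asymptotically uncorrelated by (B.4), because $\langle f,f^\perp\rangle=0$.

Put $\Lambda=1+m-T/r$. Equation (B.2) says that $\alpha\Lambda=T(r-T-m)$. Comparing coefficients, we obtain

$$
\begin{aligned}
\rho(r_1,r_2):=\langle f(r_1),f(r_2)\rangle
&=(1+m)r_1r_2-T(r_1+r_2)+T(T+m)\\
&=\Lambda(r_1r_2-\alpha)+\frac Tr(r_1-r)(r_2-r).
\end{aligned}
$$

It follows that $f^T\mathcal Gf^\perp/T$ has limiting variance $\alpha\Lambda/T^2=(r-T-m)/T$.

The covariance kernel of $Q/r$ is $2\rho^2/(r_1r_2-\alpha)-2\rho^2/(r_1r_2)$. At $r_1=r_2=r$, the second and first expressions for $\rho$ give, respectively,

$$
\partial_1\partial_2\frac{\rho^2}{r_1r_2-\alpha}=(1+m)^2-\frac{T^2}{r^2},\qquad
\partial_1\partial_2\frac{\rho^2}{r_1r_2}=(1+m)^2-\frac{2T^2}{r^2}+\frac{T^2(T+m)^2}{r^4}.
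$$

So $(r^2/T^2)(Q/r)'$ has limiting variance $2\{r^2-(T+m)^2\}/T^2$.

Now add the variance of (B.8) to (B.6). Using $v_0^2v_1^2=x_0x_1/m^2$ and $(r-T)/T=m/t$, we find that $\sqrt N\hat\omega$ has limiting variance

$$
\frac rT+2v_0^2v_1^2\Bigl(\frac{r-T}{T}\Bigr)^2=1+\frac mt+\frac{2x_0x_1}{t^2}=\frac1{\Gamma_\alpha}. \tag{B.9}
$$

Its covariance with the difference in means is still $\sqrt{\psi\theta_1}/\kappa$. By (B.3) and $N/n\to1$, the estimator is asymptotically normal with variance $V(\Gamma_\alpha)$.

### B.4 Estimated Secondary Variances

Using the $\hat\theta_j$ replaces $G$ by $S\operatorname{diag}(1+d_j)S^T/N$, where $d_j=\theta_j/\hat\theta_j-1$ is independent of the main sample.

Let $1+\epsilon_j$ be the pooled within-arm variance of $\varepsilon_j/\sqrt{\theta_j}$ among the participants set aside. The $\epsilon_j$ are independent and centered, with variance $O(n^{-3/4})$. Gaussian tail bounds and $\max_j\ell_j^2=O(n^{-2/3})$ give

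$$
\max_j|d_j|=O_p(n^{-3/8}\sqrt{\log n}),\qquad \max_j|d_j+\epsilon_j|=o_p(n^{-1/2}).
$$

Let $S_j$ be column $j$ of $S$, and put $q_j=B^T\{z(r)I-G\}^{-1}S_j/N$. Then $\sum_j|q_j|^2=O_p(1)$. A resolvent expansion shows that the change in $\Phi(r)$ is

$$
-(1+r)\sum_j\epsilon_jq_jq_j^T+o_p(n^{-1/2}).
$$

Work on an event, determined by $(B,G)$ and of probability tending to one, on which $\|B\|^2/N$, $\|G\|$ and the resolvent are bounded. The matrix with rows $q_j^T$ is then bounded. Its component orthogonal to $\ell$ has a law invariant under rotations fixing $\ell$. Therefore, on this event,

$$
E\sum_j|q_j|^4=O\Bigl(\sum_j\frac{\ell_j^4}{|\ell|^4}+\frac1P\Bigr)=O(n^{-2/3}).
$$

The sum $\sum_j\epsilon_jq_jq_j^T$ thus has second moment $O(n^{-3/4-2/3})=o(n^{-1})$. These bounds hold uniformly for $r$ on small complex circles. By Cauchy's formula, $\Phi$ and $\Phi'$ change by $o_p(n^{-1/2})$ locally uniformly, and the limit distribution is unaffected. ∎

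## C Proof of Theorem 3

First let $0<\alpha<\infty$. The upper bound follows from Theorem 2 by taking convergent subsequences of parameters and using continuity of $V(\Gamma_\alpha)$.

For the lower bound, let the secondary error variances be known and equal to one, and take $\nu=-\gamma\pi\lambda$. Conditionally on treatment, the data have the form (B.1) with $N=n$ and $a_i=A_i-\pi$. We argue along any sequence of assignments for which $|a|^2/N$ converges to $\pi(1-\pi)$, as it does almost surely.

Give the $p=P-1$ loadings the prior

$$
\ell\sim N(0,\sigma^2I/p),\qquad \sigma^2=T/(1+g).
$$

Let $\hat\tau$ be the estimator of Appendix B with known secondary variances, and write $V=V(\Gamma_\alpha)>0$. Since $|\ell|^2=\sigma^2+O_p(N^{-1/2})$, the expansions in Appendix B remain valid under this prior. They hold along any sequence of values of $(\gamma,\lambda_1,\theta_1,\sigma^2)$ converging to the center of the neighborhood.

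### C.1 The Estimation Error Is a Score

We claim that there are constants $c_1,\dots,c_5$ such that, along every such sequence,

$$
\sqrt N(\hat\tau-\tau_1)=N^{-1/2}E(W-EW\mid y,S)+o_p(1), \tag{C.1}
$$

where

$$
W=c_1a^T\eta+c_2y^T\eta+c_3|\eta|^2+c_4|y|^2+c_5N|\ell|^2 .
$$

Each of the five statistics in $W$ has variance $O(N)$.

Put $R=\{z(r_*)I-G\}^{-1}$ and $b=\gamma a+\lambda_1y/\theta_1$, which is proportional to $Bv$. By (B.3) and (B.7), $N\hat\tau$ is, up to $o_p(\sqrt N)$, an affine function of

$$
a^Ty,\qquad |y|^2,\qquad a^TRb,\qquad y^TRb,\qquad b^TR^2b,
$$

with convergent slopes.

*The slope on $a^Ty$ is zero.* A unit increase in $\hat C_{01}$, with the other statistics fixed, gives $d\Phi_{vv}=-2v_0v_1$, $d\Phi_{v\perp}=-(v_0^2-v_1^2)$ and $d\Phi'=0$. By (B.7) and (B.9), it increases $\hat\omega$ by

$$
1+2v_0^2v_1^2\,\frac{r_*^2-T^2}{T^2}+(v_0^2-v_1^2)^2\,\frac{r_*-T}{T}=\frac1{\Gamma_\alpha}.
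$$

The two terms in (B.3) therefore cancel.

*The resolvent statistics are conditional expectations.* Let $q$ be the posterior density of $(\eta,\ell)$. Then

$$
\nabla_\eta\log q=b+S\ell-(1+\lambda_1^2/\theta_1+|\ell|^2)\eta,\qquad
\nabla_\ell\log q=S^T\eta-(p/\sigma^2+|\eta|^2)\ell .
$$

Define

$$
D=N(1+g)+p/\sigma^2,\qquad c_0=N/D,\qquad \delta_\eta=|\eta|^2-N(1+g),\qquad \delta_\ell=|\ell|^2-\sigma^2 .
$$

The second form of (B.2) gives

$$
\Psi:=\nabla_\eta\log q+D^{-1}S\nabla_\ell\log q
=b-c_0R^{-1}\eta-\delta_\ell\eta-\delta_\eta S\ell/D .
$$

Work on an event determined by the data, of probability tending to one, on which $R$ and $G$ are bounded. The posterior has Gaussian tails. Integration by parts gives $E(f^TR\Psi\mid y,S)=0$ for $f\in\{a,y,Rb\}$, and $E(\eta^TR\Psi\mid y,S)=-\operatorname{tr}R$. That is,

$$
f^TRb=E\bigl(c_0f^T\eta+\delta_\ell f^TR\eta+\delta_\eta f^TRS\ell/D\bigm| y,S\bigr), \tag{C.2}
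$$

$$
E(b^TR\eta\mid y,S)=-\operatorname{tr}R+E\bigl(c_0|\eta|^2+\delta_\ell\eta^TR\eta+\delta_\eta\eta^TRS\ell/D\bigm| y,S\bigr). \tag{C.3}
$$

Since $S\ell=|\ell|s$, the multipliers of $N\delta_\ell$ and $\delta_\eta$ are normalized bilinear forms in $R$ or $R^2$ of the vectors $a,y,\eta,s$. These vectors are independent of $G_0$. The argument of Section B.2, with $\eta$ added to $X$, shows that the multipliers converge in probability to constants.

On the event under consideration, the multipliers also have bounded moments of every order. Both $N\delta_\ell$ and $\delta_\eta$ are $O(\sqrt N)$ in $L^2$. Replacing the multipliers by their limits therefore causes an error $o(\sqrt N)$ in $L^1$. In addition, $\operatorname{tr}R=N/(1+r_*)+O_p(1)$, by Section B.2 and the rank-one update.

Apply (C.2) with $f=a$ and $f=y$. Then apply it with $f=Rb$ and substitute (C.3). This expresses each of $a^TRb$, $y^TRb$ and $b^TR^2b$ as a conditional expectation of the form in (C.1), up to a deterministic term and $o_p(\sqrt N)$.

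Hence (C.1) holds up to a deterministic shift. The left side converges to $N(0,V)$, and the conditional expectation on the right has mean zero and bounded variance. The shift must therefore tend to zero, which proves the claim.

### C.2 The Lower Bound

Start from the central parameter value. Multiply the joint density of $(\eta,\ell,y,S)$ by $\exp(hW/\sqrt N)$ and renormalize.

For fixed $h$ and large $N$, the new law again has the form (B.1) with a Gaussian prior on $\ell$. The only change is that $\gamma$, $\lambda_1$, $\theta_1$, $\sigma^2$ and the variance of $\zeta$ move smoothly by $O(N^{-1/2})$. Rescaling $\eta$ restores unit variance and changes the coefficients of $W$ by $o(1)$. The estimand is

$$
\tau(h)=\tau(0)+h\dot\tau/\sqrt N+o(N^{-1/2})
$$

for a constant $\dot\tau$.

Let $p_h$ be the marginal density of $(y,S)$, and put $\Delta=\sqrt N\{\hat\tau-\tau(0)\}$. The score is $\partial_h\log p_h=N^{-1/2}E_h(W-E_hW\mid y,S)$, whose second moment is bounded for bounded $h$. By (C.1), under $p_h$,

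$$
\partial_h\log p_h=\Delta-h\dot\tau+o_p(1).
$$

Differentiate $p_h\exp(-h\Delta+h^2\dot\tau/2)$ in $h$ and use dominated convergence. For every $M<\infty$, this gives

$$
\int_{|\Delta|\le M}\bigl|p_he^{-h\Delta+h^2\dot\tau/2}-p_0\bigr|\longrightarrow0 .
$$

The statistic $\Delta$ converges to $N(0,V)$ under $p_0$ and is tight under $p_h$. Comparing total masses as $M\to\infty$ gives $\exp\{h^2(V-\dot\tau)/2\}=1$, so $\dot\tau=V$. Thus, under $p_0$,

$$
\log(p_h/p_0)=h\Delta-h^2V/2+o_p(1).
$$

This expansion also holds without conditioning on the assignments.

We now apply the local asymptotic minimax theorem (van der Vaart and Wellner, 1996, Theorem 3.11.5). For a locally asymptotically normal family with information $I$ and target derivative $\dot\tau$, it bounds the supremum over finite sets of $h$ of the limiting maximal risk below by $EL(\dot\tau Z/\sqrt I)$. Here $\dot\tau^2/I=V$.

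Under each $p_h$, the sampled loadings satisfy $\max_{j\ge2}x_j=O_p(\log n/n)$. The corresponding SEM therefore belongs to $\mathcal P_n(\delta)$ with probability tending to one. Since $L$ is bounded, the risk under $p_h$ is at most the supremum over $\mathcal P_n(\delta)$ plus $o(1)$. This proves the lower bound.

### C.3 The Cases $\alpha=\infty$ and $\alpha=0$

For $\alpha=\infty$, restrict to models in which only the first $\lfloor\alpha'n\rfloor$ secondary endpoints have nonzero loadings and the others are standard Gaussian noise. Section C.2 gives the lower bound $V(\Gamma_{\alpha'})$, which tends to $V_{\rm Sat}$ as $\alpha'\to\infty$. The saturated estimator attains this value.

For the lower bound at $\alpha=0$, take equal secondary loadings and known unit error variances. Then $(A,Y_1,s)$ is sufficient. Its model is a Gaussian regression of $(Y_1,s)$ on $A$, subject to the single smooth constraint that the population value of $\omega^0$ is zero. The information bound is the variance of the unconstrained estimator $\hat\tau_{\rm Sat}$ after regression on $\omega^0$. By (B.6), this is $V(\Gamma_0)$.

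For the upper bound at $\alpha=0$, set aside $n_0=\lceil\sqrt{nP}\rceil$ participants. Choose one of $A,Y_1$ whose signal-to-noise ratio is positive at the central parameter value. Weight each secondary endpoint by its sample covariance with that variable, divided by its own sample variance, both computed from these participants.

Work in units of the error standard deviations. The vector of covariances has squared error $O_p(P/n_0)=o_p(1)$, and the variances converge uniformly to one. The weight vector is therefore within $o_p(1)$ of a nonvanishing multiple of $\ell$.

Assign the secondary endpoints independently and uniformly to $k\ge2$ groups, and form the weighted sum within each group. Given the weights and groups, these sums follow a Gaussian SEM with $k$ secondary endpoints in the remaining sample. Since $\max_{j\ge2}x_j\to0$, each of their signal-to-noise ratios converges in probability to $T/k$. Theorem 1 applies with $K=2T(1-1/k)$, and the resulting variance tends to $V(\Gamma_0)$ as $k\to\infty$.

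All of the lower bounds used known secondary error variances, and none of the upper bounds did. This proves the last assertion of the theorem. ∎
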